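# Surfaces with $p_g=q=2$ and Albanese map of degree three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a minimal surface of general type with $p_g=q=2$ and Albanese map of degree 3 has $K^2\le 7$. Those with $K^2=7$ are exactly the surfaces studied by Pignatelli and Polizzi. Together with the theorems of Du, Jiang and Zhang for $K^2=5,6$, this completes the classification in Albanese degree 3.

## 1. Introduction

We work over $\mathbb C$. Let $C_4\to C$ be an étale cyclic triple cover of a curve of genus 2, with group $\langle\zeta\rangle$. The quotient of $C_4\times C_4$ by the group generated by $(\zeta,\zeta)$ and the exchange of the factors is a minimal surface with $p_g=q=2$ and $K^2=7$. These surfaces were found by Cancian and Frapporti [CF]. Following [AC], we call them *PP7 surfaces*.

The best previous results are the following.

* Pignatelli and Polizzi [PP] proved that PP7 surfaces have Albanese degree 3 and form a three-dimensional, irreducible, normal, **open** subset $\mathcal M$ of the moduli space.
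* Du, Jiang and Zhang [DJZ, Theorems 1.1 and 1.2] classified minimal surfaces with $p_g=q=2$ and $K^2=5,6$. In Albanese degree 3 they are the Chen–Hacon surfaces [CH] for $K^2=5$, and the Alessandro–Catanese surfaces [AC] for $K^2=6$.

To my knowledge the remaining values $K^2=7,8,9$ were open. We settle all three in degree 3, with no assumption on the Albanese surface or on the singularities of the cover.

**Theorem.** *Let $S$ be a minimal surface of general type with $p_g=q=2$ whose Albanese map is generically finite of degree 3. Then $5\le K_S^2\le 7$, and $K_S^2=7$ if and only if $S$ is a PP7 surface.*

**Corollary.**

1. *Such a surface is a Chen–Hacon, an Alessandro–Catanese or a PP7 surface.*
2. *$\mathcal M$ is an entire connected component of the moduli space.*
3. *A minimal surface of general type with the integral cohomology ring of a PP7 surface is a PP7 surface.*

*Proof.* Part 1 follows from the Theorem and [DJZ]. In part 3 we have $q=2$, Euler number 5 and signature $\pm1$. Noether's formula forces $K^2=7$ and $p_g=2$. The Albanese degree is the index of $\bigwedge^4H^1(S,\mathbb Z)$ in $H^4(S,\mathbb Z)$, so the Theorem applies. Part 2 follows from part 3 and the irreducibility of $\mathcal M$. ∎

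The resolution (1) below is due to Chen and Hacon. Studying the associated linear system by genus bounds and Heisenberg symmetry is an idea of [DJZ] and [AC]. Section 6 adapts Kulikov's fibre-product argument for Chisini's conjecture [Ku].

## 2. Set-up

Let $\alpha:S\to A$ be the Albanese map and put $K=K_S$. Write $P_\xi$ for the line bundle given by $\xi\in\hat A=\operatorname{Pic}^0(A)$. We often omit pull-backs from the notation, and $\equiv$ denotes numerical equivalence. Projective bundles parametrize quotients, and $H$ is the tautological class.

### The triple cover

Let $S\to X\to A$ be the Stein factorization. Write $\alpha_*\omega_S=\mathcal O_A\oplus\mathcal F$, where $\mathcal F$ is the trace-zero part. Put $\mathcal E=\mathcal F^{**}$ and $D=\det\mathcal E$. Then $\mathcal F$ is locally free if and only if $X$ has rational singularities. We use the following facts from [Mi, CE].

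* The cover is given by a binary cubic form, which defines a divisor $\hat X\in|3H-D|$ in $\mathbb P(\mathcal E)$. Where $X$ is Gorenstein, $X=\hat X$ and $\omega_X=H$.
* The discriminant is $B=\alpha_*R\in|2D|$, where $R\in|K|$ is the ramification divisor. A component of $B$ has coefficient 1 or 2 according as the ramification is simple or total.
* At a smooth point of local degree 3, $X$ has equation $t^3+at+b=0$, with $b$ a local coordinate on $A$. There $B=\{4a^3+27b^2=0\}$ is a double smooth curve or has an $A_{3r-1}$ singularity.

In particular, at a point over which $X$ is smooth, $B$ has multiplicity at most 2 and a single tangent.

### Twisted one-forms

Put $k(\xi)=h^1(\mathcal F\otimes P_\xi)$. Then $k(0)=0$, and for $\xi\ne0$ Hodge theory gives $k(\xi)=h^0(\Omega^1_S\otimes P_\xi)$. A *twisted form* is a nonzero section of $\Omega_S^1\otimes P_\xi$ with $\xi\neq0$.

**Lemma 2.1.** *Let $A'\to A$ be an isogeny and $S'=S\times_AA'$.*

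(a) *For every elliptic curve $E\subset A'$, the map $S'\to A'/E$ has connected fibres.*

(b) *The set $\{\xi:k(\xi)>0\}$ is finite and consists of torsion points.*

(c) *If $\beta$ is a twisted form and $0\ne\omega\in H^0(\Omega_A^1)$, then $\beta\wedge\omega\ne0$. Consequently the class $\gamma_\beta=[i\beta\wedge\bar\beta]$ satisfies $\gamma_\beta\cdot\alpha^*C>0$ for every curve $C\subset A$.*

*Proof.* (a) The surface $S'$ is connected. If the Stein factorization $C\to A'/E$ had degree greater than 1, then, 3 being prime, $S'$ would be birational to the elliptic surface $A'\times_{A'/E}C$.

(b) By [GL1, GL2, Si], the set is a finite union of torsion translates of proper subtori. Suppose one of them is a curve. After an isogeny we obtain $f:S'\to A'/E$ with $H^1(\omega_{S'}\otimes f^*P)\ne0$ for all $P\in\operatorname{Pic}^0(A'/E)$. But $f_*\omega_{S'}$ is nef, and $R^1f_*\omega_{S'}=\mathcal O$ by (a). So this group vanishes for general $P$.

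(c) Suppose $\beta\wedge\omega=0$, and choose $A'$ trivializing $P_\xi$. By Castelnuovo–de Franchis, $\omega$ is pulled back under a fibration of $S'$ over a curve of genus at least 2. The fibres map to translates of an elliptic curve in $A'$, contradicting (a). The last assertion holds because the class of $C$ is a nonzero sum of forms $i\omega\wedge\bar\omega$. ∎

### The Chen–Hacon resolution

We have $\chi(\mathcal F)=1$ and $H^2(\mathcal F\otimes P_\xi)=0$ for all $\xi$. By Lemma 2.1(b), $\mathcal F$ is M-regular. In particular, the sections of its general twists generate it [PaPo].

We recall the description in [CH] and [DJZ, §4]. The derived dual of the Fourier–Mukai transform of $\mathcal F$ is $L\otimes\mathcal I_Z$, with $L$ ample on $\hat A$ and $Z$ a finite scheme supported on $\{k>0\}$. There is an exact sequence
$$0\to\mathcal U\to\mathcal V\to\mathcal F\to0.\tag{1}$$
Here $\mathcal U$ is an iterated extension of the $P_z^{-1}$, $z\in Z$, of rank $\operatorname{length}Z$. If $\varphi:\hat A\to A$ is the isogeny defined by $L$, with kernel $K(L)$, then $\varphi^*\mathcal V=L\otimes H^0(L)^*$ and
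$$\mathbb P(\varphi^*\mathcal F)=\{(x,s)\in\hat A\times|L|:\ s|_{x+Z}=0\}.\tag{2}$$
Put $d=h^0(L)$. Then
$$d=2+\operatorname{length}Z,\qquad\varphi^*D\equiv dL,\qquad D^2=2d,\qquad c_2(\mathcal F)=d-1,$$
and $H-D/d$ is nef on $\mathbb P(\mathcal F)$.

**Lemma 2.2.** *Near $z\in Z$ we have $\mathcal I_Z=\mathfrak m_z^{k(z)}$. If $Z$ is supported at one point $z$, then $z$ has order 2, 3, 4 or 6.*

*Proof.* Put $k=k(z)$. Near $z$, the transform of $\mathcal F$ is a minimal complex $\mathcal O^{k+1}\to\mathcal O^k$, whose maximal minors generate $\mathcal I_Z$. Its linear part is cup product with $\bar\omega\in H^1(\mathcal O_S)$ [GL1]. This is dual to $\bar\beta\mapsto\bar\beta\wedge\bar\omega$, so it is surjective for every $\omega\neq0$. The dual of the linear part therefore gives an exact sequence
$$0\to\mathcal O(-1)^k\to\mathcal O^{k+1}\to\mathcal O(k)\to0$$
on $\mathbb P^1$. Hence the initial forms of the minors span all binary forms of degree $k$.

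The unitary local system attached to $\xi\ne0$ has $h^1=k(\xi)+k(-\xi)$. For torsion $\xi$, this number is invariant under Galois conjugation. So if $Z$ is supported at $z$, the only generators of $\langle z\rangle$ are $\pm z$. ∎

### The basic inequality

Resolve the rational map $S\dashrightarrow\mathbb P(\mathcal F)$ by blow-ups $\rho:\tilde S\to S$. The resulting morphism is birational onto its image. Let $M$ be the pull-back of $H$, and put
$$m=M^2.$$
The divisor $M$ is nef, and $\rho^*K-M$ is effective and contracted in $A$. Thus $m\le K^2$, with equality only if $\mathcal F$ generates $\omega_S$.

Let $\tilde S'=\tilde S\times_A\hat A$. By (2) it has morphisms $\alpha':\tilde S'\to\hat A$ and $\psi:\tilde S'\to|L|$. Put $N=\psi^*\mathcal O(1)=M-L$. Since $\alpha_*M\equiv2D$, on $\tilde S'$ we have
$$N^2=d^2(m-8)+6d\ge0,\qquad N\cdot M=d^2(m-4),\qquad\alpha'_*N\equiv(2d-3)L.\tag{3}$$
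The image $\Sigma$ of $\psi$ is irreducible and $K(L)$-invariant. The theta group acts irreducibly on $H^0(L)$, so $\Sigma$ spans $|L|$ and $K(L)$ acts faithfully on $\Sigma$.

**Lemma 2.3.** (a) *If $\mathcal F$ is locally free, then $K^2=m=d+3$.*

(b) *If $d\ge3$, then $|L|$ has no base points. If $d\le3$, then $\mathcal F$ is locally free.*

*Proof.* (a) The image of $\tilde S$ is $\hat X$, so $m=H^2(3H-D)=d+3$. Push the effective divisor $K_{\tilde S}-M$ to the normalization of $\hat X$. As $\omega_{\hat X}=H$, the result is linearly equivalent to minus the conductor. Hence both vanish. Thus $K_{\tilde S}-M$ is exceptional over $\hat X$, and $K_{\tilde S}$ and $M$ have the same volume.

(b) The sheaf $\mathcal F$ is locally free at $\varphi(x)$ exactly when $x+Z$ imposes independent conditions on $|L|$. This fails for only finitely many $x$. So if $d\geq3$, the base locus is finite. It is $K(L)$-invariant and has at most $2d<d^2$ points, so it is empty. The second assertion follows, since $\operatorname{length}Z\le1$ when $d\le3$. ∎

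If $d\le3$, then $K^2\in\{5,6\}$. **From now on assume $d\ge4$.** Then (3) gives $m\ge7$, and the Bogomolov–Miyaoka–Yau inequality gives $K^2\le9$. It remains to treat three cases: $m=7$; $K^2=9$; and $K^2=m=8$.

## 3. The case $m=7$

**Proposition 3.1.** *If $m=7$, then $S$ is a PP7 surface.*

*Proof.* **Step 1: $d=4$, and $\psi$ has degree 2 onto a quartic.** By (3), $N^2=d(6-d)$, so $d\le6$.

Suppose $d=6$. Then $\Sigma$ is a curve. Let $G$ be a component of a general fibre $\psi^{-1}(s)$. It maps birationally to a curve in $\hat A$ whose class is proportional to $L$, by (3). This curve lies in $\{s=0\}-z$ for every $z\in Z$. Since $L$ is primitive, it equals each of these divisors. By Lemma 2.2, the scheme $Z$ of length 4 contains two distinct points $z,w$. Then $z-w\in K(L)$ acts trivially on $\Sigma$, a contradiction.

For $d=4,5$, a general member of $|N|$ is smooth and irreducible, with $2g-2\ge N^2+N\cdot M$. If $d=5$, then $\psi$ is birational onto a surface of degree 5 and $g\ge41$, which is impossible.

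So $d=4$, $N^2=8$ and $g\ge29$. A curve of degree 8 has genus at most 21, so $\psi$ is not birational and $\deg\Sigma\in\{2,4\}$.

By Lemma 2.2, $Z=\{z,w\}$ is reduced. For general $x$, the line
$$\ell_x=\{s:s(x+z)=s(x+w)=0\}$$
contains three distinct points of $\Sigma$. Every $s$ satisfies these two equations for some $x$. The points $x$ where the equations are dependent account for only finitely many planes. So the lines $\ell_x$ cover a dense subset of $\mathbb P^3$, and $\Sigma$ is not a quadric.

**Step 2: $L$ has type $(2,2)$.** The covering involution of $\psi$ is biregular on the minimal surface $S\times_A\hat A$ and commutes with $K(L)$. It descends to $S$, and so acts on $A$. As $\alpha'$ is surjective on fundamental groups, the involution covers an affine automorphism $u$ of $\hat A$. We have $u^2=1$, and the linear part $u_0$ fixes $K(L)$ pointwise.

A quartic is ruled or birational to a K3 surface, so $u_0\ne1$. Suppose $u_0$ is a reflection, with $(-1)$-eigencurve $E$. Then $\Sigma$ dominates the elliptic curve $(\hat A/E)/u$, and is ruled with rational fibres over it.

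A general fibre $G$ of $\tilde S'\to\hat A/E$ is connected, by Lemma 2.1(a). It is a triple cover of $E$, and $\psi$ makes it a double cover of a rational curve. The Castelnuovo–Severi inequality gives $g(G)\le5$. Since $2g(G)-2=8L\cdot E$, we get $L\cdot E=1$. Then $N\cdot G=5$ by (3), although $\psi|_G$ has degree 2.

Hence $u_0=-1$, and $K(L)$ is killed by 2. Thus $L\equiv2\Theta$ for a principal polarization $\Theta$. Identifying $A$ with $\hat A$, we also have $D\equiv2\Theta$.

**Step 3: the singularity of $\mathcal F$.** After translating $x$, assume $L=\mathcal O(2\Theta)$ with $\Theta$ symmetric. Let $\kappa$ be the morphism given by $|L|$. The sheaf $\varphi^*\mathcal F$ fails to be locally free on the finite scheme
$$\{x:\kappa(x+z)=\kappa(x+w)\}.$$
Either $\kappa$ is the Kummer map, or $\Theta$ is a product polarization and $\kappa$ is a product of two double covers of $\mathbb P^1$. In the second case, finiteness forces both coordinates of $z-w$ to be nonzero.

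In both cases the scheme is supported on $\{2x=-z-w\}$, which is one $K(L)$-orbit. It is reduced, because at such a point $\kappa$ is immersive at $x+z$ and $\kappa(x+w+t)=\kappa(x+z-t)$. So $\mathcal F$ is locally free except at one point $p$, near which $\mathcal F\cong\mathcal O\oplus\mathfrak m_p$.

Let $Y\to A$ be the blow-up of $p$, with exceptional curve $\varepsilon$. Let $\mathcal E_1$ be the pull-back of $\mathcal F$ modulo torsion. It is a bundle with $c_1=D-\varepsilon$ and $c_2=2$, so $H^3=5$ on $\mathbb P(\mathcal E_1)$. The birational image $S_1\subset\mathbb P(\mathcal E_1)$ of $S$ has class $3H-D+n\varepsilon$ for some $n$, and
$$7=m=H^2\cdot S_1=15-8+n.$$
So $n=0$, and the discriminant $B_1$ of $S_1\to Y$ has class
$$6(D-\varepsilon)-4D\equiv4\Theta-6\varepsilon.$$

**Step 4: $\Theta$ is irreducible.** Otherwise let $E\subset Y$ be the strict transform of a factor through $p$. Then $E^2=-1$ and $B_1\cdot E=-2$, so $B_1\ge2E$. The cover is therefore totally ramified over $E$, and $S_1$ cuts $\mathbb P(\mathcal E_1|_E)$ in $3E_0$ plus fibres, where $E_0$ is a section. Intersecting with $H$ gives
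$$3H\cdot E_0\le3(D-\varepsilon)\cdot E-D\cdot E=1.$$
But $H\cdot E_0$ is a positive integer, since $H-D/4$ is nef. This is a contradiction.

**Step 5: identification.** Now $A=J(C)$ for a curve $C$ of genus 2, and $Y=\operatorname{Sym}^2C$. The diagonal is irreducible, of class $4\Theta-6\varepsilon$ [PP, §1] and of square $-4$. Hence it equals $B_1$.

So $S$ is birational to a triple cover of $\operatorname{Sym}^2C$ simply branched exactly along the diagonal. (Such covers were counted in [Po].) Its monodromy is a transitive homomorphism
$$(\pi_1(C)\times\pi_1(C))\rtimes\langle\sigma\rangle\to\mathfrak S_3$$
sending the exchange $\sigma$ to a transposition. The images of the two factors commute and are conjugate by this transposition. By transitivity, both equal $\mathfrak A_3$.

The monodromy on the product is thus $(a,b)\mapsto\chi(a)\chi(b)^{-1}$, for a character $\chi$ of order 3. A point stabilizer is $\{\chi(a)=\chi(b)\}\rtimes\langle\sigma\rangle$. This subgroup defines the PP7 surface attached to $\chi$. Both surfaces are minimal, so they are isomorphic. ∎

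## 4. The case $K^2=9$

We first record a local fact, valid for any $K^2$. Suppose a connected component of the union of the $\alpha$-contracted curves is an irreducible curve $\Gamma$, and put $e=-\Gamma^2$. Two general linear coordinates $h,h'$ centred at $\alpha(\Gamma)$ have divisors $n\Gamma+W$ and $n\Gamma+W'$ near $\Gamma$. The local degree of the cover is $n^2e+W\cdot W'$. Hence
$$n=1,\qquad W\cdot\Gamma=e,\qquad e+W\cdot W'\le3.\tag{4}$$

**Proposition 4.1.** *$K^2\ne9$.*

*Proof.* If $K^2=9$, then $h^{1,1}(S)=5$, so $\alpha$ contracts at most one curve.

Suppose it contracts $\Gamma$, and put $t=K\cdot\Gamma$. Then $\Gamma$ and $\alpha^*H^{1,1}(A)$ span $H^{1,1}(S)$, so $K\equiv\frac23D-\frac te\Gamma$. Squaring gives
$$27e+3t^2=8de.$$
Here $e\in\{1,2,3\}$, and $t$ has the parity of $e$ by adjunction. In each case the equation is impossible modulo 8.

So $\alpha$ is finite, and $d=6$ by Lemma 2.3. The divisor $B$ is connected and has multiplicity at most 2 everywhere. Thus it is either reduced or everywhere double. In the second case $K$ would be divisible by 2, contrary to $K^2=9$.

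Hence $R$ is reduced and $\alpha^*B=2R+R^*$, where $R$ and $R^*$ are both birational to $B$. We get $K\cdot R^*=B^2-2K^2=30$.

On the other hand, $S$ is a ball quotient [Y]. By the Ahlfors–Schwarz lemma, an irreducible curve of geometric genus $g$ on $S$ has canonical degree at most $3(g-1)$. Summing over the components of $R^*$ gives
$$30\le3\sum(g_i-1)\le3(p_a(R)-1)=27,$$
a contradiction. ∎

## 5. The case $K^2=m=8$: contracted curves

In Sections 5–7 we assume $K^2=m=8$. Thus $c_2(S)=4$ and $\mathcal F$ generates $\omega_S$.

Write $B=\sum b_iB_i$ and put $G(B)=\sum b_ig_i$, where $g_i$ is the degree of the Gauss map from the normalization of $B_i$ to $\mathbb P^1$. Elliptic components have $g_i=0$, and all others have $g_i\ge2$.

Fix a general $\omega\in H^0(\Omega^1_A)$. For general $P\in\hat A$, consider the complex
$$\mathcal K=(\Omega^\bullet_S\otimes P,\ \wedge\omega).$$
Since $H^j(\Omega^i_S\otimes P)=0$ for $i+j\ne2$, the space $\mathbb H^2(\mathcal K)$ has dimension 4. It has a filtration with graded pieces $H^{2-i}(\Omega^i_S\otimes P)$, whose smallest step is $H^0(\omega_S\otimes P)$.

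The complex is exact where $\omega\ne0$, so $\mathbb H^2(\mathcal K)$ is a direct sum of local terms. An isolated zero of $\omega$ contributes its multiplicity. Over each point where $\ker\omega$ is tangent to $B_i$, there is a zero of multiplicity $b_i$. Let $n_\Lambda$ be the dimension contributed by a connected component $\Lambda$ of the union of the contracted curves. Then
$$G(B)+\sum_\Lambda n_\Lambda\le4.\tag{5}$$

**Lemma 5.1.** *If $\Lambda$ has $r$ irreducible components, then $n_\Lambda\ge r+1$.*

*Proof.* The form $\omega$ pulls back to zero on the normalization $\tilde\Gamma_i$ of each component. Restriction therefore gives functionals $\mathbb H^2(\mathcal K)\to H^1(\Omega^1_{\tilde\Gamma_i})$. They factor through the summand of $\Lambda$ and vanish on $H^0(\omega_S\otimes P)$. They are independent: as $P$ is trivial near $\Lambda$, the $\Gamma_i$ have classes in $H^1(\Omega^1_S\otimes P)$, and their intersection matrix is negative definite.

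In particular $\omega$ has a zero $y\in\Lambda$. Evaluation of two-forms at $y$ gives a further functional on the same summand. For general $P$ it is nonzero on $H^0(\omega_S\otimes P)$, because $\mathcal F$ generates $\omega_S$. ∎

**Lemma 5.2.** *If $n_\Lambda=2$, then $\Lambda$ is a smooth curve $\Gamma$ with $\Gamma^2=-2$. Let $g$ be its genus and $p=\alpha(\Gamma)$.*

* *If $g=0$, then $\operatorname{mult}_pB\le3$.*
* *If $g\geq1$, then $p$ is an ordinary $(2g+2)$-fold point of $B$. Over a neighbourhood of $p$, the surface $X$ is the disjoint union of a trivial sheet and the double cover branched along $B$.*

*If $n_\Lambda=2$ for all $\Lambda$, then every $g$ is at most 1, and $d=5-\sum g$.*

*Proof.* By Lemma 5.1, $\Lambda=\Gamma$ is irreducible. Use (4), with $dh=\omega$. If $e=1$, then $W$ meets $\Gamma$ at a smooth point $y$, and $K|_\Gamma=\omega_\Gamma(y)$. By the residue theorem all its sections vanish at $y$, contradicting generation. So $e\ge2$.

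The number $n_\Lambda$ is the sum of the Milnor numbers of $\Gamma+W$. At $y\in\Gamma\cap W$, the Milnor number is at least $2(\Gamma\cdot W)_y-1$. Hence $e=2$, the curve $\Gamma$ is smooth, and $W$ meets it transversally in two points.

If $g=0$, the curve $\{h=0\}\subset X$ has a node. Its discriminant over the line $\{h=0\}\subset A$ then vanishes to order at most 3.

Let $g\ge1$. If $W\cdot W'=1$, then $h/h'$ has degree 1 on $\Gamma$, which is impossible. So $W\cap W'=\emptyset$. Near $\Gamma$, the surface $S$ is then a finite double cover of the blow-up of $p$. Since $\Gamma$ is smooth, the branch curve meets the exceptional curve transversally in $2g+2$ points.

For the last assertion, the formulas for double covers give
$$K_X^2=8+2\sum g^2,\qquad\chi(\mathcal E)=\chi(\mathcal O_X)=1+\tfrac12\sum g(g+1).$$
Also $K_X^2=H^2(3H-D)=d+3\chi(\mathcal E)$. Hence $d=5+\frac12\sum(g^2-3g)$. The Hodge index theorem for $K_X$ and $D$ gives $K_X^2\le8d/3$, that is, $\sum(g^2+6g)\le8$. ∎

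**Lemma 5.3.** *$G(B)>0$.*

*Proof.* Suppose every $B_i$ is elliptic. Distinct elliptic curves meet transversally, so each crossing point of $B$ is the image of some $\Lambda$. There is at least one crossing point, since $B$ is ample, and there are at most two by (5).

If there are two, Lemma 5.2 shows that both have multiplicity at most 4. Then $8d=B^2\le24$, contrary to $d\ge4$.

If there is one, then $B_i\cdot B_j=1$ for all $i\ne j$. The classes $B_i$ are then independent, so there are at most four. The conditions $\sum_{i\ne j}b_ib_j=8d\ge32$ force four components, all $b_i=2$, and $d=6$. Thus $R$ contains four elliptic curves with coefficient 2, each of positive canonical degree, as well as every contracted curve. Since $K\cdot R=8$, all contracted curves have canonical degree 0. So $X$ has rational singularities, and Lemma 2.3 gives $d=5$, a contradiction. ∎

By (5) and these lemmas, one of the following holds.

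* **Case I.** $\alpha$ contracts exactly one curve, which is elliptic. Moreover $d=4$ and $G(B)=2$.
* **Case II.** $X$ is smooth or has a single node. Moreover $\mathcal F$ is locally free and $d=5$.

The next identity is used in both cases.

**Lemma 5.4.** *If $\alpha$ contracts a curve $\Gamma$, then*
$$\sum_\xi k(\xi)+\frac12\sum_\xi\big(k(\xi)-k(-\xi)\big)^2=4.$$

*Proof.* The trace splits $R\alpha_*\Omega^1_S=\Omega^1_A\oplus\mathcal G$, and Riemann–Roch gives $\operatorname{ch}\mathcal G=(4,0,-2)$. The Fourier–Mukai transform $\mathcal C$ of $\mathcal G$ has $\operatorname{ch}\mathcal C=(-2,0,4)$. Outside $Z\cup-Z$, it is a rank 2 bundle placed in degree 1.

Near $z\in Z\cup-Z$, it is represented by a minimal complex
$$\mathcal O^{k(z)}\to\mathcal O^n\to\mathcal O^{k(-z)},$$
whose linear part is cup product with $\bar\omega$ on $H^\bullet(\Omega^1_S\otimes P_z)$. For $\omega\ne0$ the first cup product is injective, because $\int\beta\wedge\bar\omega\wedge\bar\beta\wedge\omega\ne0$ by Lemma 2.1(c). By duality the second is surjective.

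Blow up these points, with exceptional curves $\varepsilon_z$. The pulled-back complex extends to
$$\mathcal O(\varepsilon_z)^{k(z)}\to\mathcal O^n\to\mathcal O(-\varepsilon_z)^{k(-z)},$$
where the first map is injective and the second surjective on every fibre. The middle cohomology extends our rank 2 bundle to a bundle $\mathcal H$ on the blow-up. Comparing the two complexes gives
$$c_1(\mathcal H)=\sum\big(k(-z)-k(z)\big)\varepsilon_z,\qquad\operatorname{ch}_2(\mathcal H)=-4+\sum k(z).$$

Restriction to $\Gamma$ gives a map from $\mathcal H$ to the numerically trivial line bundle defined by $\alpha(\Gamma)\in A=\operatorname{Pic}^0(\hat A)$. This map is surjective at every point. Indeed, the class of $\Gamma$ in $H^1(\Omega^1_S\otimes P_\xi)$ has trace zero, is killed by every $\bar\omega$, and restricts to $\Gamma^2\ne0$. So $c_2(\mathcal H)=0$, which is the stated identity. ∎

## 6. Case I is impossible

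Let $\Gamma$ be the contracted curve. Then $p=\alpha(\Gamma)$ is an ordinary quadruple point of $B$, and $B$ has multiplicity at most 2 elsewhere.

**The curve $B$ is symmetric.** As $G(B)=2$, there is exactly one non-elliptic component $C$. It has coefficient 1 and Gauss degree 2. It meets every other component, so $B$ is reduced.

Let $\iota$ be the involution of the normalization of $C$ defined by the Gauss map. The map $x\mapsto x+\iota x\in A$ factors through $\mathbb P^1$, so it is constant. Choose the origin of $A$ so that $\iota$ is induced by $-1$.

Let $E$ be an elliptic component of $B$. Suppose it meets the rest of $B$ only at $p$. Then $\alpha^*E=2E_1+E_2+\Gamma$, with $E_1\cdot E_2=0$ and $E_1\cdot\Gamma=1$. This gives $0=\alpha^*E\cdot E_1=2E_1^2+1$, which is absurd.

So $E$ is a branch of an $A_{3r-1}$ singularity of $B$. The other branch is smooth and has contact of order at least 3 with $E$. It therefore belongs to $C$, and the Gauss map of $C$ ramifies there. Thus $E$ passes through a fixed point of $-1$, and $-E=E$. We conclude that $-B=B$ and $-p=p$.

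**Two covers with the same branch curve.** Let $X^-$ be $X$ with its map to $A$ composed with $-1$. If $X\cong X^-$ over $A$, then $k(\xi)=k(-\xi)$ for all $\xi$. As $Z$ consists of two reduced points, this contradicts Lemma 5.4. So the two cubic extensions of $\mathbb C(A)$ are not isomorphic, and the normalization $Y$ of $X\times_AX^-$ is irreducible.

However, $X$ and $X^-$ are analytically isomorphic over a neighbourhood of every point of $A$. This is clear at $p$ and away from the singular points of $B$. At an $A_{3r-1}$ point, the double cover branched along $B$ has cyclic local fundamental group. It has a unique connected triple cover that is étale off the singular point, and this is the Galois closure of both $X$ and $X^-$.

**The contradiction.** We use Mumford's intersection numbers on normal surfaces. In the rest of this section, write the pull-back of $B$ to $X$ as $2R+R^*$. Then
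$$R^2=K_X^2=10,\qquad R\cdot R^*=B^2-2R^2=12.$$
Let $T$ be the Galois closure of $X\to A$, and let $R_{ij}\subset T$ be the curve fixed by $(ij)$. Under $T\to T/(23)=X$, the divisor $R$ pulls back to $R_{12}+R_{13}$, and $R_{23}$ maps birationally to $R^*$. Hence $(R_{12}+R_{13})\cdot R_{23}=12$. By symmetry, $R_{12}\cdot R_{13}=6$.

Write the pull-back of $R$ to $Y$ as $U+V$, where $U$ is the part lying over the ramification curve of $X^-$. Then $U\to R$ has degree 2 and $V\to R$ has degree 1. Locally over $A$ we have $Y=X\sqcup T$, with $U=R\sqcup R_{12}$ and $V=R_{13}$. The number $U\cdot V$ is a sum of local terms, so $U\cdot V=6$. The projection formula now gives
$$U^2=2R^2-6=14,\qquad V^2=R^2-6=4.$$
Since $14\cdot4>6^2$, this contradicts the Hodge index theorem on $Y$. ∎

## 7. Case II is impossible

Here $D^2=10$ and $X\subset\mathbb P(\mathcal F)$. Let $\nu\in\{0,1\}$ be the number of nodes of $X$. By Lemma 2.2, either $\mathcal I_Z=\mathfrak m_z^2$ or $Z$ consists of three reduced points. Let $\omega_1,\omega_2$ be a basis of $H^0(\Omega^1_A)$.

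**Lemma 7.1.** (a) *Let $\mathcal L\subset\mathcal F$ be an invertible subsheaf such that some $\mathcal L\otimes P_\xi$ has a nonzero section. Then $\mathcal L$ is numerically trivial, or $\mathcal L\equiv nE$ for an elliptic curve $E$. Moreover $D\cdot\mathcal L\le4$.*

(b) *For a twisted form $\beta$, the divisors in $\mathbb P(\mathcal F)$ defined by $\beta\wedge\omega_1$ and $\beta\wedge\omega_2$ have no common component.*

*Proof.* (a) If $\mathcal L$ were ample, it would contain the unique section of a general twist of $\mathcal F$. But these sections generate $\mathcal F$. This proves the first assertion. For the second, $H-\mathcal L$ is effective and $H-D/5$ is nef, so
$$0\le(H-D/5)^2(H-\mathcal L)=\tfrac35(4-D\cdot\mathcal L).$$

(b) Let $C\subset A$ be a curve with local equation $f$. If $\beta\wedge df$ vanishes along the scheme $\alpha^*C$, then $\beta$ pulls back to zero on each component, as one sees by writing $f=t^n$ at its general point. This is excluded by Lemma 2.1(c). So there is no common component lying over a curve.

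If a common component dominates $A$, both sections lie in a twist of one invertible subsheaf $\mathcal L$. They are independent over $\mathbb C$, so $\mathcal L\equiv nE$ with $n>0$. Choose $\omega\neq0$ vanishing on $E$. Then $\beta\wedge\omega$ vanishes over a translate of $E$, which we have just excluded. ∎

### 7.1. The subcase $\mathcal I_Z=\mathfrak m_z^2$

The left side of the identity in Lemma 5.4 would be 2 or 6. Hence $\nu=0$ and $S=X$. Put $P=P_z$, so that $h^0(K+P)=3$.

**The system $|K+P|$ has no fixed curve.** Since $\mathcal F$ is locally free, (2) shows that $|L|$ separates tangent vectors. So $L$ has degree at least 3 on every elliptic curve. The same holds for $D$, since $D\cdot E=L\cdot\operatorname{Pic}^0(A/E)$. By the Hodge index theorem, $D\cdot C\ge3$ for every curve $C\subset A$.

By Lemma 7.1(a), no invertible subsheaf of $\mathcal F\otimes P$ has two independent sections. Every element of $\bigwedge^2\mathbb C^3$ is decomposable, so the three minors of $\mathcal O_A^3\to\mathcal F\otimes P$ are linearly independent.

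If $|K+P|$ had a fixed curve, the minors would vanish on its image $C$. We would get a divisor $D_1\equiv D-C$ with $h^0(D_1)\ge3$. Either $D_1^2\ge6$, or $D_1\equiv nE$ with $n\ge3$. In both cases $D\cdot D_1\ge8$, so $D\cdot C\le2$, a contradiction.

**A trivial line bundle on $R$.** From $S\subset\mathbb P(\mathcal F)$ we get $\Omega_{S/A}=\mathcal O_R(D-2K)$. So there is an exact sequence
$$0\to\mathcal O_R(3K-D)\to\Omega^1_S|_R\to\mathcal O_R(D-2K)\to0.$$
Its first term is generated by the images $a_1,a_2$ of $\omega_1,\omega_2$.

The wedge product
$$H^0(\Omega_S^1\otimes P)\otimes H^0(\Omega^1_A)\to H^0(K+P)$$
maps $\mathbb C^2\otimes\mathbb C^2$ to $\mathbb C^3$ and kills no nonzero decomposable tensor. So it is surjective, and in a suitable basis $\beta_1\wedge\omega_2=\beta_2\wedge\omega_1$.

Let $b_i$ be the image of $\beta_i$ in $\mathcal O_R(D-2K+P)$. Then $b_1a_2=b_2a_1$, so $b_i=ta_i$ for a section $t$ of $\mathcal O_R(2D-5K+P)$. This section vanishes on no component of $R$, because $|K+P|$ has no fixed curve. The line bundle has degree $2\cdot20-5\cdot8=0$. Hence it is trivial, and
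$$(2D-5K+P)\cdot K=0\quad\text{in }\mathrm{CH}_0(S).$$

**A contradiction in the Chow group.** Since $S\in|3H-D|$, we have $\alpha_*K=2D$ and $\alpha_*(K^2)=2D^2-3c_2(\mathcal F)$ in the integral Chow ring of $A$. Therefore
$$15c_2(\mathcal F)-6D^2+2D\cdot P=0.$$
We have $P\cdot P=0$, because $P$ is torsion and $\operatorname{Pic}^0(A)$ is divisible. Put $v_i=c_i(\mathcal V)$. By (1), $D=v_1+3P$ and $c_2(\mathcal F)=v_2+3v_1\cdot P$. Substituting gives
$$(15v_2-6v_1^2)+11D\cdot P=0.$$
Since $\varphi^*\mathcal V=L^{\oplus5}$, the bracket is killed by $\varphi^*$, and hence by $\deg\varphi=25$. Thus $275\,D\cdot P=0$.

Write $P=t_x^*D-D$. The sum in $A$ of the zero-cycle $D\cdot P$ is $-5x$ [BL, §5.4]. So the order of $P$ divides $5^3\cdot11$. This contradicts Lemma 2.2.

### 7.2. The subcase $Z=\{z_1,z_2,z_3\}$

Let $\beta_i$ span $H^0(\Omega^1_S\otimes P_{z_i})$. As $X$ has at most a node, $\alpha_*\Omega^1_S$ is the direct image of the reflexive one-forms on $X$, and $R^1\alpha_*\Omega^1_S$ has length $\nu$. By duality for finite morphisms, the pairing
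$$\tau(\beta,\beta')=\operatorname{Tr}(\beta\wedge\beta')$$
makes $\alpha_*\Omega^1_S$ a symplectic vector bundle. The orthogonal complement $\mathcal G_0$ of $\Omega_A^1$ is symplectic of rank 4, with $\chi(\mathcal G_0)=\nu-2$. Each $\beta_i$ is a section of $\mathcal G_0\otimes P_{z_i}$.

**Some $\tau(\beta_i,\beta_j)$ is nonzero.** Suppose not, and pass to an isogeny $A'\to A$ trivializing the $P_{z_i}$. We claim that there is a relation
$$\beta_r=\sum_{i<r}f_i\beta_i,\qquad r\in\{2,3\},$$
where the $f_i\in\mathbb C(A')$ are ratios of sections of twists of one invertible subsheaf of $\mathcal F$.

If $\beta_1\wedge\beta_2\ne0$, such a relation holds with $r=3$. Indeed, isotropic subspaces of the generic fibre of $\mathcal G_0$ have dimension at most 2, and the coefficients are ratios of the trace-zero forms $\beta_i\wedge\beta_j$.

If $\beta_1\wedge\beta_2=0$, put $s_{ij}=\beta_i\wedge\omega_j$. Then $s_{11}s_{22}=s_{12}s_{21}$ on $S$. The same identity holds in $\operatorname{Sym}^2\mathcal F$, since a binary quadric with three zeros vanishes. By Lemma 7.1(b) and unique factorization, $s_{2j}=f_1s_{1j}$ for some $f_1\in\mathbb C(A')$. This proves the claim.

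The $f_i$ are not all constant. By Lemma 7.1(a) they are pulled back from an elliptic curve $A'/E$. Let $\omega\ne0$ be a one-form on $A'/E$, and write $df_i=f_i'\omega$. Differentiating the relation gives $\omega\wedge\sum f_i'\beta_i=0$.

So a nonzero constant combination $\beta$ of the $\beta_i$ restricts to zero on a smooth fibre of $S'\to A'/E$. Then $\int\beta\wedge\bar\beta\wedge\omega\wedge\bar\omega=0$, so $\beta\wedge\omega=0$. Decomposing into eigenspaces for the covering group contradicts Lemma 2.1(c).

**A twisted form vanishing on whole fibres.** We may now assume $\tau(\beta_1,\beta_2)\ne0$. As $\tau(\beta_i,\beta_j)\in H^0(P_{z_i+z_j})$, we have $z_2=-z_1$, and $\beta:=\beta_3$ is orthogonal to $\beta_1$ and $\beta_2$. Hence
$$\mathcal G_0=P_{z_1}^{-1}\oplus P_{z_2}^{-1}\oplus\mathcal G_1,$$
where $\mathcal G_1$ has rank 2, trivial determinant and $c_2=2-\nu$.

The form $\beta$ is a section of $\mathcal G_1\otimes P_{z_3}$, with no divisorial zeros by Lemma 2.1(c). Its zero ideal $\mathfrak a\subset\mathcal O_A$ thus has colength $2-\nu$.

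We count the zeros of $\beta$ on $X$. A node is treated as an orbifold point: lengths there are computed on the smooth local double cover and divided by 2. Then $c_2(X)=4-\frac32\nu$, and $\mathfrak a\mathcal O_X$ has colength $3(2-\nu)$.

Write the zero ideal of $\beta$ on $X$ as $\mathcal O(-\Delta)\mathcal J$, with $\Delta=\sum m_i\Delta_i$ and $\mathcal J$ of finite colength. Then
$$0\le\operatorname{colength}\mathcal J=4-\tfrac32\nu-K\cdot\Delta+\Delta^2.\tag{6}$$
Let $\mu_i$ be the sum, over the zeros of $\mathfrak a$, of the local intersection numbers of $\alpha_*\Delta_i$ with a general element of $\mathfrak a$. Since $\mathcal O(-\Delta)\mathcal J\subset\mathfrak a\mathcal O_X$, we have
$$\operatorname{colength}\mathcal J\ \ge\ 3(2-\nu)-\operatorname{length}(\mathcal O_\Delta/\mathfrak a\mathcal O_\Delta)\ \ge\ 3(2-\nu)-\sum m_i\mu_i.$$
Together with (6), this gives
$$\sum m_i\mu_i\ \ge\ 2-\tfrac32\nu+K\cdot\Delta-\Delta^2.\tag{7}$$
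In particular $\Delta\ne0$.

**Constraints on $\Delta$.** Put $\gamma=\gamma_\beta$. Then $\gamma\neq0$, $\gamma^2=0$ and $\gamma\cdot\Delta_i=0$. Also $\gamma$ is orthogonal to the contracted rational curve, if there is one.

The trace of $\beta$ vanishes. Over a simple branch curve, with preimage $2R_i+R_i^*$, this gives $\beta|_{R_i^*}=-2\beta|_{R_i}$. Over a total branch curve it gives $\beta|_{R_i}=0$. Hence $\gamma\cdot\alpha^*B=6\gamma\cdot K$, that is, $D\cdot\gamma=3K\cdot\gamma$. By the Hodge index theorem, every nonzero effective divisor $\Delta'$ with $\gamma\cdot\Delta'=0$ satisfies
$$\Delta'^2\le0,\quad\text{and if }\Delta'^2=0\text{ then }\Delta'\in\mathbb R_{>0}\gamma\ \text{ and }\ D\cdot\Delta'=3K\cdot\Delta'.\tag{8}$$

Each $\Delta_i$ has $K\cdot\Delta_i\geq1$. We claim that
$$K\cdot\Delta_i\le2\ \Longrightarrow\ \alpha_*\Delta_i\text{ is a smooth reduced curve, and so }\mu_i\le2-\nu.\tag{9}$$
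Suppose first that the image is an elliptic curve $E$. If $\Delta_i\to E$ had degree at least 2, the vanishing of the trace would make $\beta$ pull back to zero on all of $\alpha^{-1}(E)$. This contradicts Lemma 2.1(c).

Suppose the image is not elliptic. By adjunction and (8), the strict transform of $\Delta_i$ on $S$ has genus 2, square 0 and $D$-degree 6. The Hodge index theorem on $A$ gives $(\alpha_*\Delta_i)^2\le36/10$. So $\alpha_*\Delta_i$ is a smooth theta divisor. This proves (9).

**The contradiction.** If $\nu=1$, then (6) gives $K\cdot\Delta\le2$. By (9), $\sum m_i\mu_i\le\sum m_i\le K\cdot\Delta$, contradicting (7).

Let $\nu=0$. The number $K\cdot\Delta-\Delta^2$ is positive and even, so by (6) it is 2 or 4.

Suppose it is 2. By (7) and (9), $\Delta=\Delta_1+\Delta_2$ with $K\cdot\Delta_i=1$, $\mu_i=2$ and $\Delta^2=0$. The images $E_1,E_2$ are elliptic curves containing the length 2 scheme defined by $\mathfrak a$. By (8), $D\cdot(E_1+E_2)=6$, so $E_1\cdot E_2\le1$ by the Hodge index theorem. Hence $E_1=E_2$. As $\gamma$ is proportional to $\Delta$, we get $\gamma\cdot\alpha^*E_1=0$, contradicting Lemma 2.1(c).

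Suppose it is 4. Then $\mathcal J=\mathcal O$ by (6), so the closed form $\beta$ defines a nonsingular foliation. The components of $\Delta$ are leaves, so they are smooth and disjoint. On $\Delta_i$, the form $\beta$ trivializes $\mathcal O(-(m_i+1)\Delta_i)\otimes P_{z_3}$, so $\Delta_i^2=0$. Hence $K\cdot\Delta=4$, and $D\cdot\Delta=12$ by (8).

But $\Delta$ lies in the intersection of the two divisors of Lemma 7.1(b), which is a curve of class $H^2$. Thus $D\cdot\Delta\le D\cdot H^2=10$, a contradiction.

This excludes Case II, and with it the case $K^2=m=8$. Together with Lemma 2.3 and Propositions 3.1 and 4.1, it proves the Theorem. ∎
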